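\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{theore}{Theorem}[section]
\newtheorem{prop}[theore]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rrema}[theore]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\id{\operatorname{id}}
\newcommand\imm{\operatorname{Im}}
\newcommand\ab{\operatorname{Ab}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\lo{\mathcal{LO}}
\newcommand\ro{\mathcal{RO}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
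\newcommand\ce{\mathcal{E}}
\newcommand\cd{\mathcal{D}}
\newcommand\cf{\mathcal{F}}
\newcommand\cx{\mathcal{X}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\perpp{{}^{\perp}}
\newcommand\opp{^{op}}

\begin{document}

\title{On torsion theories and $t$-structures generated by perfect sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every (countably) perfect set of objects of a triangulated category with coproducts generates a torsion theory; in particular, it generates a $t$-structure. Neither a model nor any smallness assumption is needed. This answers a question of M.~Bondarko, who established the corresponding statement for weight structures.

More generally, we give a necessary and sufficient condition for a subset of a countably perfect set to generate a countably smashing torsion theory. It applies to all sets of objects of well generated categories. We also characterize the left classes of countably smashing torsion theories without assuming that a generating set exists. Two examples show that perfectness cannot be replaced either by the requirement that the orthogonal class is closed under coproducts, or by the perfect generation of the ambient category.

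As an application, every extension-closed definable class in an arbitrary compactly generated triangulated category is the left class of a torsion theory.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper is concerned with the existence of torsion theories, and so of $t$-structures and weight structures, that are generated by non-compact objects.

A triangulated category $\cu$ is called {\it smashing} if it has all small coproducts. For $\cp\subset\obj\cu$, the class $\cp^\perp$ consists of the objects that receive no non-zero morphisms from elements of $\cp$, and $\perpp\cp$ is defined dually. The class $\cp$ {\it generates a torsion theory} if each object $M$ fits into a distinguished triangle
$$L\to M\to R\to L[1]\quad\text{with } L\in\perpp(\cp^\perp),\ R\in\cp^\perp .$$
This torsion theory is {\it (countably) smashing} if $\cp^\perp$ is closed under (countable) coproducts. It amounts to a $t$-structure if $\cp[1]\subset\cp$, and to a weight structure if $\cp[-1]\subset\cp$. Lastly, $\cp$ is {\it (countably) perfect} if the class of morphisms $h$ such that $\cu(P,h)=0$ for all $P\in\cp$ is closed under (countable) coproducts.

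The main theorem of Bondarko's paper \cite{bon} (Theorems 0.1 and 2.3.4 there) says that a countably perfect set $\cp$ generates a torsion theory provided that $\cp[-1]\subset\cp$. Remark 0.4 of that paper asks whether all perfect sets generate torsion theories, and notes that this is unknown even for $t$-structures. Our main result gives a positive answer.

\begin{theore}\label{imain}
Let $\cp$ be a countably perfect set of objects of a smashing triangulated category $\cu$.

Then $(\perpp(\cp^\perp),\cp^\perp)$ is a countably smashing torsion theory; it is smashing if $\cp$ is perfect. Its left class is the strong extension-closure of $\cp$ (see Definition \ref{dhull}).

Consequently, the smallest class that contains $\cp$ and is closed under $[1]$, extensions, and coproducts is the class $\cu_{t\ge0}$ of a $t$-structure $t$ on $\cu$.
\end{theore}

One would like to remove the hypotheses on $\cp$ altogether. For the torsion theories that respect countable coproducts we obtain the following exact criteria; see Theorems \ref{tsets}(2), \ref{twg}, and \ref{tclass}.

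\begin{theore}\label{icrit}
Let $\cu$ be smashing.

1. Let $\cp$ be a subset of some countably perfect set. Then $\cp$ generates a countably smashing torsion theory if and only if each morphism from an element of $\cp$ into a countable coproduct $\coprod N_i$ factors through the coproduct of some morphisms $L_i\to N_i$ with $L_i\in\perpp(\cp^\perp)$.

2. If $\cu$ is well generated then assertion 1 applies to every set $\cp$. Moreover, in this case $\cp$ generates a smashing torsion theory if and only if $\cp^\perp=\cp'^\perp$ for some perfect set $\cp'$.

3. A class of objects of $\cu$ is the left class of a countably smashing torsion theory if and only if it is retraction-closed, extension-closed, precovering, and countably perfect.
\end{theore}

On the other hand, the statement for arbitrary sets is false, and so are its two most natural restricted versions. The explicit description of the left class given in \cite{bon} does not generalize either. See Propositions \ref{psm}, \ref{ppg}, and \ref{phull}, respectively.

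\begin{prop}\label{iex}
1. There exist a smashing category and a set $\cp=\cp[1]$ of its objects such that $\cp^\perp$ is closed under coproducts, and yet $\cp$ generates no torsion theory.

2. There exist a perfectly generated category and a subset $\cp=\cp[1]$ of a perfect set of its objects such that $\cp$ generates no torsion theory.

3. There exists a perfect set $\cp\supset\cp[1]$ such that $\perpp(\cp^\perp)$ is strictly larger than the big hull of $\cp$.
\end{prop}

The sets in parts 1 and 2 are stable under shifts, so they generate neither $t$-structures nor weight structures.

Perfect sets of non-compact objects arise naturally in the opposites of compactly generated categories. This leads to the following application (see Theorem \ref{tdef}).

\begin{theore}\label{idef}
If $\cd$ is an extension-closed definable class of objects of a compactly generated triangulated category then $(\cd,\cd^\perp)$ is a torsion theory.
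\end{theore}

For algebraic categories this is contained in a theorem of Laking and Vit\'oria \cite[Theorem 5.2]{lavit}. The case where the category is algebraic and $\cd$ is the orthogonal to a set of compact objects goes back to \v{S}\v{t}ov\'{\i}\v{c}ek and Posp\'{\i}\v{s}il \cite[Theorem 3.11]{postov}.

\begin{rrema}\label{rhist}
1. Let us list the other existence results that are closest to ours. Sets of compact objects generate $t$-structures \cite[Theorem A.1]{ajs} and torsion theories \cite[Theorem 4.3]{aiya}. Arbitrary sets generate torsion theories in the stable categories of efficient Frobenius categories, where the small object argument is available \cite[\S3]{saost}. Neeman \cite{neet} proved that in a well generated category every set generates a $t$-structure. His proof uses the smallness of objects, and Proposition \ref{iex}(2) shows that his theorem fails for perfectly generated categories.

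Perfect sets were applied to the construction of $t$-structures in \cite[Theorem 2.2]{salorio}; according to \cite[Remark 2.3.5(1)]{bon}, that argument appears to be incomplete. Modoi \cite[\S3]{modoi} obtains a $t$-structure from a perfect set under an additional weak compactness hypothesis.

2. As in \cite{bon} and in Krause's proof of Brown representability \cite{kraucoh}, we start from a chain $M=M_0\to M_1\to\cdots$ whose arrows kill all morphisms from $\cp$. A morphism from $P\in\cp$ into the homotopy colimit of this chain yields an obstruction $P[-1]\to\coprod M_i$. If $\cp[-1]\subset\cp$ then the arrows of the chain also kill all morphisms from $P[-1]$, and the obstruction vanishes. In general we are not allowed to kill all of these morphisms. The new observation is that it suffices to kill those of them that factor through the future left class.

3. One natural question is not settled here. We do not know whether every set of objects of a {\it well generated} category generates a torsion theory, or even a weight structure, when no model is assumed. The categories in Proposition \ref{iex}(1,2) are not well generated, and Theorem \ref{icrit} concerns countably smashing torsion theories only.
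\end{rrema}

The paper is organized as follows. In \S\ref{sprel} we fix our terminology and prove three lemmas on homotopy colimits. In \S\ref{smain} we deduce Theorems \ref{imain} and \ref{icrit} from them. In \S\ref{sadj} we pass to opposite categories and prove Theorem \ref{idef}. The examples are constructed in \S\ref{sex}.

\section{On torsion theories and homotopy colimits}\label{sprel}

In \S\ref{snot} we introduce notation and recall the main definitions.

In \S\ref{sfib} we study the fibres of the morphisms from the terms of a chain into its homotopy colimit.

In \S\ref{skey} we prove the key lemma on morphisms from a countably perfect class into a homotopy colimit.

\subsection{Notation and basic definitions}\label{snot}

Our terminology mostly agrees with that of \cite{bon}.

\begin{itemize}
\item Throughout, $\cu$ is a triangulated category with small morphism groups $\cu(X,Y)$ that has at least countable coproducts. Coproducts of distinguished triangles are distinguished (see the dual of \cite[Proposition 1.2.1]{neebook}); we use this without comment.

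\item We write $X\perp Y$ if $\cu(X,Y)=0$.

\item If $F\xrightarrow{f}M\xrightarrow{h}N\to F[1]$ is a distinguished triangle then we call $F$ the {\it fibre} and $f$ the {\it fibre morphism} of $h$. We also say that $M$ is an {\it extension} of $N$ by $F$. By the octahedral axiom, the fibre of a composition $h'h$ is an extension of the fibre of $h'$ by that of $h$.

\item A class of objects is {\it extension-closed} if it contains $0$ and is closed under extensions. It is {\it retraction-closed} if it contains all direct summands of its elements.

\item A morphism {\it factors through} a class $\ce$ if it factors through an element of $\ce$. The class $\ce$ is {\it precovering} if every object $M$ has an {\it $\ce$-precover}, that is, a morphism $E\to M$ with $E\in\ce$ through which all morphisms from elements of $\ce$ into $M$ factor.

\item A morphism $h$ is {\it $\cp$-null} if $\cu(P,h)=0$ for all $P\in\cp$. Thus $\cp$ is (countably) perfect if and only if (countable) coproducts of $\cp$-null morphisms are $\cp$-null. Shifts and unions of (countably) perfect classes are clearly (countably) perfect.

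\item Following \cite{kraucoh}, we call a smashing category {\it perfectly generated} if it contains a countably perfect set $\cq$ such that $\cq^\perp$ consists of zero objects.
\end{itemize}

\begin{defi}\label{dtt}
A {\it torsion theory} on $\cu$ is a couple $(\lo,\ro)$ of classes of objects such that $\ro=\lo^\perp$, $\lo=\perpp\ro$, and each $M\in\obj\cu$ has a {\it decomposition}, that is, a distinguished triangle $LM\to M\to RM\to LM[1]$ with $LM\in\lo$ and $RM\in\ro$.

We call $\lo$ the {\it left class} of this torsion theory. The torsion theory is {\it generated} by $\cp$ if $\ro=\cp^\perp$, and is {\it (countably) smashing} if $\ro$ is closed under (countable) coproducts.
\end{defi}

\begin{rema}\label{rtt}
1. For any $\cp$ the classes $\perpp(\cp^\perp)$ and $\cp^\perp$ are the orthogonals of each other. So they form a torsion theory as soon as decompositions exist.

2. In a decomposition the morphism $LM\to M$ is an $\lo$-precover. Dually, every morphism from $M$ into an element of $\ro$ factors through $M\to RM$.

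3. Torsion theories with $\lo[1]\subset\lo$ correspond to $t$-structures via $\cu_{t\ge0}=\lo$ and $\cu_{t\le0}=\ro[1]$. Those with $\lo[-1]\subset\lo$ correspond to weight structures via $\cu_{w\le0}=\lo$ and $\cu_{w\ge0}=\ro[-1]$. See \cite[Proposition 3.1.2(1,2)]{bon}; we use the homological convention for both notions.
\end{rema}

Consider a chain $M_0\xrightarrow{h_0}M_1\xrightarrow{h_1}\cdots$. Put $D=\coprod_{i\ge0}M_i$, write $\iota_i:M_i\to D$ for the inclusions, and define $\sigma:D\to D$ by $\sigma\iota_i=\iota_{i+1}h_i$. A {\it homotopy colimit} $Y$ of the chain is given by a distinguished triangle
\begin{equation}\label{ehoc}
D\xrightarrow{1-\sigma}D\xrightarrow{u}Y\xrightarrow{\delta}D[1].
\end{equation}
We put $u_i=u\iota_i$ and choose distinguished triangles
\begin{equation}\label{efib}
F_i\xrightarrow{f_i}M_i\xrightarrow{u_i}Y\to F_i[1].
\end{equation}
This notation will be used whenever a chain $(M_i,h_i)$ is given.

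\begin{rema}\label{rhoc}
1. We have $u=u\sigma$, that is, $u_i=u_{i+1}h_i$. Conversely, suppose that morphisms $m_i:M_i\to N$ are given for $i\ge k$ and satisfy $m_i=m_{i+1}h_i$. Then there exists $m:Y\to N$ with $m_i=mu_i$ for $i\ge k$. To see this, extend the family to all $i\ge0$ and apply $\cu(-,N)$ to (\ref{ehoc}).

2. For any morphisms $e_i:E_i\to M_i$ the composition $\sigma\circ\coprod e_i$ equals $\coprod(h_ie_i)$ followed by the inclusion $\coprod_{i\ge0}M_{i+1}\to D$. Hence it is $\cq$-null if $\cq$ is countably perfect and all $h_ie_i$ are $\cq$-null.

3. If all $h_i$ are the identity of a single object then $1-\sigma$ is a split monomorphism. A left inverse $\rho$ is given by $\rho\iota_i=-\sum_{j<i}\iota_j$.
\end{rema}

The following notions are taken from \cite[Definition 2.1.4]{bon}.

\begin{defi}\label{dhull}
1. A class $\ce$ containing $0$ is {\it strongly extension-closed} if it contains all homotopy colimits of those chains for which $M_0$ and the cones of all $h_i$ belong to $\ce$.

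2. Let $\cu$ be smashing. The {\it strong extension-closure} of $\cp$ is the smallest class containing $\cp$ that is strongly extension-closed, retraction-closed, and closed under coproducts.

The {\it big hull} of $\cp$ consists of the retracts of homotopy colimits of those chains for which $M_0$ and the cones of all $h_i$ are coproducts of elements of $\cp$.
\end{defi}

A strongly extension-closed class is extension-closed, since $M_1$ is a homotopy colimit of the chain $M_0\to M_1\xrightarrow{\id}M_1\xrightarrow{\id}\cdots$; see \cite[Lemmas 1.6.6 and 1.7.1]{neebook}.

\subsection{Fibres of morphisms into homotopy colimits}\label{sfib}

Our first lemma is the usual Mittag-Leffler argument; cf. \cite[Lemma 2.1.5(2)]{bon}.

\begin{lem}\label{lort}
Let $\cd\subset\obj\cu$.

1. If the fibres of all $h_i$ belong to $\perpp\cd$ then $F_0\in\perpp\cd$.

2. The class $\perpp\cd$ is strongly extension-closed.
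\end{lem}
\begin{proof}
1. Fix $N\in\cd$. The fibre $F$ of a morphism $h$ satisfies $F\perp N$ if and only if $\cu(h,N)$ is surjective and $\cu(h,N[1])$ is injective. All $h_i$ have these two properties, and we have to verify them for $u_0$.

A morphism $M_0\to N$ extends successively to all $M_i$, and hence to $Y$ by Remark \ref{rhoc}(1). So $\cu(u_0,N)$ is surjective.

Let $g:Y\to N[1]$ satisfy $gu_0=0$. The injectivity of the maps $\cu(h_i,N[1])$ gives $gu_i=0$ for all $i$. Thus $g=g'\delta$ for some $g':D[1]\to N[1]$. The map $\cu(1-\sigma,N)$ is the endomorphism $(x_i)\mapsto(x_i-x_{i+1}h_i)$ of $\prod\cu(M_i,N)$; it is surjective since all $\cu(h_i,N)$ are. Hence $g'$ factors through $(1-\sigma)[1]$, and $g=0$.

2. Suppose that $M_0$ and the cones of all $h_i$ belong to $\perpp\cd$. Applying assertion 1 to $\cd[-1]$ we obtain $F_0[1]\in\perpp\cd$. It remains to note that $Y$ is an extension of $F_0[1]$ by $M_0$.
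\end{proof}

In the presence of a model, $F_k$ is a homotopy colimit of the fibres of the morphisms $M_k\to M_i$. The following substitute for this fact holds in every $\cu$.

\begin{lem}\label{lfact}
Assume that the fibres of all $h_i$ belong to a strongly extension-closed class $\ce$. Then $f_k:F_k\to M_k$ factors through $\ce$ for each $k\ge0$.
\end{lem}
\begin{proof}
Fix $k$. For $i\ge k$ let $g_i:M_k\to M_i$ be the composition of the arrows of the chain, and choose distinguished triangles
$$L_i\xrightarrow{b_i}M_k\xrightarrow{g_i}M_i\xrightarrow{d_i}L_i[1];$$
so $g_k=\id$ and $L_k=0$. The octahedral axiom gives morphisms $s_i:L_i\to L_{i+1}$ such that
$$b_{i+1}s_i=b_i,\qquad d_{i+1}h_i=s_i[1]\,d_i,$$
and the cone of $s_i$ is the fibre of $h_i$. Let
$$D'\xrightarrow{1-\sigma'}D'\to L\xrightarrow{\delta'}D'[1]$$
be the triangle (\ref{ehoc}) for the chain $(L_i,s_i)_{i\ge k}$. Then $L\in\ce$. Choose $b:L\to M_k$ that restricts to $b_i$ on each $L_i$, and complete it to a distinguished triangle $L\xrightarrow{b}M_k\xrightarrow{n}N\to L[1]$.

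Since $nb_i=0$, there are morphisms $n_i:M_i\to N$ with $n_ig_i=n$. They need not be compatible with the $h_i$. However, $(n_{i+1}h_i-n_i)g_i=0$, and therefore
$$n_{i+1}h_i-n_i=c_id_i\quad\text{for some }c_i:L_i[1]\to N.$$
The $c_i$ define a morphism $c:D'[1]\to N$. Take a distinguished triangle $L\xrightarrow{c\delta'}N\xrightarrow{n'}N'\to L[1]$. As $n'c\delta'=0$, the morphism $n'c$ factors through $(1-\sigma')[1]$. This means that
$$n'c_i=e_i-e_{i+1}\,s_i[1]\quad\text{for some }e_i:L_i[1]\to N'.$$
Put $m_i=n'n_i+e_id_i:M_i\to N'$. Then
$$m_{i+1}h_i-m_i=\bigl(n'c_i+e_{i+1}\,s_i[1]-e_i\bigr)d_i=0,\qquad m_k=n'n.$$
By Remark \ref{rhoc}(1), $n'n$ factors through $u_k$; hence $n'nf_k=0$. Thus $f_k$ factors through the fibre of $n'n$. This fibre is an extension of $L$ by $L$, so it belongs to $\ce$.
\end{proof}

\subsection{The key lemma}\label{skey}

\begin{lem}\label{lkey}
Let $\cq$ be a countably perfect class. Assume that the compositions $h_if_i:F_i\to M_{i+1}$ are $\cq[-1]$-null for all $i\ge0$.

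Then every morphism $z:Q\to Y$ with $Q\in\cq$ factors through $u:D\to Y$.
\end{lem}
\begin{proof}
We have to prove that $y=(\delta z)[-1]:Q[-1]\to D$ is zero. The triangle (\ref{ehoc}) gives $(1-\sigma)y=0$.

Let $\sigma_Y$ be the endomorphism of $\coprod_{i\ge0}Y$ that corresponds to the constant chain $(Y,\id_Y)$, and put $v=\coprod u_i:D\to\coprod_{i\ge0}Y$. Since $u_{i+1}h_i=u_i$, we have $\sigma_Yv=v\sigma$. Hence
$$(1-\sigma_Y)vy=v(1-\sigma)y=0,$$
and $vy=0$ by Remark \ref{rhoc}(3).

The coproduct of the triangles (\ref{efib}) now shows that $y$ factors through $\coprod f_i$. The class $\cq[-1]$ is countably perfect, so $\sigma\circ\coprod f_i$ is $\cq[-1]$-null by Remark \ref{rhoc}(2). Thus $y=\sigma y=0$.
\end{proof}

\begin{rema}
The case where the $h_i$ themselves are $\cq[-1]$-null is the classical one; cf. \cite{kraucoh} and \cite[Proposition 3.4]{modoi}. Our assumption says that a morphism $Q[-1]\to M_i$ that vanishes in $Y$ already vanishes in $M_{i+1}$. This is a strong form of the dual Mittag-Leffler condition, which was used in \cite{ops} to define $0$-cocompact objects. The proof relies on the fact that the kernels are compared with the one in $Y$, and not just with those in the later terms of the chain.
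\end{rema}

\section{On (perfectly generated) torsion theories}\label{smain}

In \S\ref{scrit} we prove a general existence criterion, and in \S\ref{ssets} we apply it to sets of objects.

In \S\ref{swg} we prove a converse to Theorem \ref{imain} for well generated categories.

In \S\ref{scl} we characterize the left classes of countably smashing torsion theories.

\subsection{A general existence criterion}\label{scrit}

\begin{theo}\label{tcrit}
Let $\cp\subset\cq$ be classes of objects of $\cu$, where $\cq$ is countably perfect. Put $\ro=\cp^\perp$ and $\lo=\perpp\ro$. Consider the following conditions on a strongly extension-closed class $\ce\subset\lo$.

\begin{itemize}
\item[(A)] Each morphism from an element of $\cp$ into a countable coproduct $\coprod N_i$ factors through $\coprod e_i$ for some $e_i:E_i\to N_i$ with $E_i\in\ce$.

\item[(B)] For each $X\in\obj\cu$ there exists $a_X:A_X\to X$ with $A_X\in\ce$ and the following property: if $Q\in\cq\cup\cq[-1]$ and a morphism $Q\to X$ factors through $\ce$, then it factors through $a_X$.
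\end{itemize}

1. If (A) and (B) are fulfilled then $(\lo,\ro)$ is a countably smashing torsion theory, and $\lo$ is the class of retracts of elements of $\ce$.

2. Conversely, if $(\lo,\ro)$ is a countably smashing torsion theory then (A) and (B) are fulfilled for $\ce=\lo$.
\end{theo}
\begin{proof}
1. Fix $M\in\obj\cu$. Starting from $M_0=M$ we construct distinguished triangles
$$A_{M_i}\xrightarrow{a_{M_i}}M_i\xrightarrow{h_i}M_{i+1}\to A_{M_i}[1].$$
By (B), this chain has the following property:
\begin{equation}\label{estar}
\text{if $e:E\to M_i$ factors through $\ce$ then $h_ie$ is $(\cq\cup\cq[-1])$-null.}
\end{equation}
We claim that $F_0\to M\to Y\to F_0[1]$ is a decomposition of $M$.

The fibres of the $h_i$ belong to $\ce\subset\lo$. Hence $F_0\in\lo$ by Lemma \ref{lort}(1), and all $f_i$ factor through $\ce$ by Lemma \ref{lfact}. By (\ref{estar}), all $h_if_i$ are $\cq[-1]$-null.

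Now take $z:P\to Y$ with $P\in\cp$. Lemma \ref{lkey} gives $x:P\to D$ such that $z=ux$. By (A), $x$ factors through $\coprod e_i$ for some $e_i:E_i\to M_i$ with $E_i\in\ce$. All $h_ie_i$ are $\cq$-null by (\ref{estar}), so $\sigma x=0$ by Remark \ref{rhoc}(2). Therefore $z=ux=u\sigma x=0$. Thus $Y\in\ro$, and $(\lo,\ro)$ is a torsion theory.

If all $N_i$ belong to $\ro$ then the morphisms $e_i$ in (A) are zero; hence $\coprod N_i\in\ro$.

Lastly, if $M\in\lo$ then $u_0=0$, so $f_0$ is a split epimorphism. As $f_0$ factors through $\ce$, the object $M$ is a retract of an element of $\ce$. Conversely, all these retracts belong to $\lo$.

2. The class $\lo$ is strongly extension-closed by Lemma \ref{lort}(2). For (B) we take the morphism $LX\to X$ from a decomposition of $X$. For (A) we take the morphisms $LN_i\to N_i$; the cone of their coproduct is $\coprod RN_i\in\cp^\perp$.
\end{proof}

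\subsection{Torsion theories generated by perfect sets}\label{ssets}

When $\cq$ is a set, condition (B) holds for every class that is closed under coproducts. This gives our main result.

\begin{theo}\label{tsets}
Let $\cu$ be smashing.

1. Every countably perfect set $\cp$ generates a countably smashing torsion theory whose left class is the strong extension-closure of $\cp$. This torsion theory is smashing if $\cp$ is perfect.

2. A subset $\cp$ of a countably perfect set $\cq$ generates a countably smashing torsion theory if and only if condition (A) is fulfilled for $\ce=\perpp(\cp^\perp)$.
\end{theo}
\begin{proof}
Suppose that $\cq$ is a set and that $\ce$ is closed under coproducts. For a given $X$, the morphisms $x:Q\to X$ with $Q\in\cq\cup\cq[-1]$ that factor through $\ce$ form a set. For each of them choose a factorization $Q\to E_x\to X$ with $E_x\in\ce$. The resulting morphism $\coprod_xE_x\to X$ is as required in (B). So assertion 2 follows from Theorem \ref{tcrit}.

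To prove assertion 1, we take $\cq=\cp$ and let $\ce$ be the strong extension-closure of $\cp$. It lies in $\perpp(\cp^\perp)$ by Lemma \ref{lort}(2), and we have just verified (B).

To verify (A), let $E_i$ be the coproduct of the domains of all morphisms from elements of $\cp$ into $N_i$. Complete the tautological morphism $e_i$ to a distinguished triangle $E_i\xrightarrow{e_i}N_i\xrightarrow{n_i}N'_i\to E_i[1]$. Each $n_i$ is $\cp$-null; hence so is $\coprod n_i$. Thus every morphism from an element of $\cp$ into $\coprod N_i$ factors through $\coprod e_i$.

Theorem \ref{tcrit}(1) gives the torsion theory in question. Its left class equals $\ce$, since $\ce$ is retraction-closed. Finally, an object belongs to $\cp^\perp$ if and only if its identity is $\cp$-null. Hence $\cp^\perp$ is closed under all coproducts if $\cp$ is perfect.
\end{proof}

\begin{coro}\label{cts}
Let $\cu$ be smashing.

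1. For each countably perfect set $\cp$ there exists a $t$-structure $t$ on $\cu$ with $\cu_{t\le0}=(\bigcup_{i>0}\cp[i])^\perp$. The class $\cu_{t\ge0}$ is the smallest class that contains $\cp$ and is closed under $[1]$, extensions, and coproducts.

2. Let $(\lo_j,\ro_j)$ be a set-indexed family of torsion theories generated by countably perfect sets. Then $(\perpp(\bigcap\ro_j),\bigcap\ro_j)$ is a torsion theory of this sort as well.
\end{coro}
\begin{proof}
1. The set $\bigcup_{i\ge0}\cp[i]$ is countably perfect, so it generates a torsion theory $(\lo,\ro)$. Clearly $\lo[1]\subset\lo$, and Remark \ref{rtt}(3) gives $t$.

Let $\mathcal U$ be the smallest class described in the assertion; then $\mathcal U\subset\lo$. The class $\mathcal U$ contains the cones of all morphisms between its elements. Hence it is strongly extension-closed. It is also retraction-closed: if $X$ is a retract of $U\in\mathcal U$ and $U'$ is a countably infinite coproduct of copies of $U$ then $U'\oplus X\cong U'$, so $X$ is a cone of an endomorphism of $U'$. Thus $\lo\subset\mathcal U$ by Theorem \ref{tsets}(1).

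2. Apply the theorem to the union of the generating sets.
\end{proof}

\begin{rema}
Applying Theorem \ref{tsets}(1) to $\bigcup_{i\le0}\cp[i]$ we recover the weight structure of \cite[Theorem 2.3.4]{bon}. Corollary \ref{cts}(2) extends the join operation of \cite[Corollary 2.3.6]{bon} to $t$-structures and to general torsion theories.
\end{rema}

\subsection{A converse for well generated categories}\label{swg}

We only need the following properties of a well generated category $\cu$; see \cite[Theorem A and Lemma 4]{krauwg} and \cite[Proposition 8.4.2]{neebook}, or the summary in \cite[Remark 3.3.2]{bon}. The category $\cu$ is smashing, and it is the increasing union of the essentially small subcategories $\cu^\beta$ of $\beta$-compact objects, where $\beta$ runs through all large enough regular cardinals. Furthermore, each morphism from an object of $\cu^\beta$ into a coproduct $\coprod N_i$ factors through the coproduct of some morphisms $Q_i\to N_i$ with $Q_i\in\obj\cu^\beta$.

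The last property implies that $\obj\cu^\beta$ is perfect. Hence every set of objects of $\cu$ is contained in a perfect set.

\begin{theo}\label{twg}
For a set $\cp$ of objects of a well generated category $\cu$ the following conditions are equivalent.

(i) $\cp$ generates a smashing (resp. countably smashing) torsion theory.

(ii) Each morphism from an element of $\cp$ into an arbitrary (resp. countable) coproduct $\coprod N_i$ factors through the coproduct of some morphisms $L_i\to N_i$ with $L_i\in\perpp(\cp^\perp)$.

(iii) $\cp^\perp=\cp'^\perp$ for some perfect (resp. countably perfect) set $\cp'$.
\end{theo}
\begin{proof}
All coproducts in this proof are of the size specified in the statement.

Condition (iii) implies (i) by Theorem \ref{tsets}(1). Condition (i) implies (ii): take $L_i=LN_i$. Condition (ii) shows that $\cp^\perp$ is closed under coproducts, so it implies (i) by Theorem \ref{tsets}(2).

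To deduce (iii) from (i) we adapt the proof of \cite[Theorem 3.3.3(II)]{bon}. Let $(\lo,\ro)$ be the torsion theory generated by $\cp$. Choose large enough regular cardinals $\beta_0\le\beta_1\le\cdots$ such that $\cp\subset\obj\cu^{\beta_0}$ and each $Q\in\obj\cu^{\beta_n}$ has a decomposition with $LQ\in\obj\cu^{\beta_{n+1}}$. Let $\cp'$ be a set of representatives for the isomorphism classes in $\lo\cap\bigcup_n\obj\cu^{\beta_n}$. Then $\cp'^\perp=\ro$.

Let $g_i:N_i\to N'_i$ be $\cp'$-null morphisms, and take $x:P\to\coprod N_i$ with $P\in\cp'\cap\obj\cu^{\beta_n}$. Then $x$ factors through the coproduct of some $Q_i\to N_i$ with $Q_i\in\obj\cu^{\beta_n}$. Since $P\perp\coprod RQ_i$, it also factors through the coproduct of the compositions $LQ_i\to Q_i\to N_i$. Each $LQ_i$ is isomorphic to an element of $\cp'$, so $g_i$ kills the $i$th of these compositions. Hence $(\coprod g_i)x=0$, as desired.
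\end{proof}

\subsection{A characterization of left classes}\label{scl}

In the next theorem $\cu$ is only required to have countable coproducts.

\begin{theo}\label{tclass}
A class $\ce\subset\obj\cu$ is the left class of a countably smashing torsion theory if and only if it is retraction-closed, extension-closed, precovering, and countably perfect.
\end{theo}
\begin{proof}
Let $(\ce,\ro)$ be a countably smashing torsion theory. The first three properties are clear. Decompositions show that a morphism is $\ce$-null if and only if it factors through $\ro$; hence $\ce$ is countably perfect.

Conversely, assume that $\ce$ has these four properties, and fix $M=M_0$. Construct a chain in which the fibre morphism of each $h_i$ is an $\ce$-precover $A_i\to M_i$. Then all $h_i$ are $\ce$-null.

The fibre of $h_{i+1}h_i$ belongs to $\ce$. Hence every $\ce$-null morphism $m_i:M_i\to N$ has the form $rh_{i+1}h_i$. So $m_i=m_{i+1}h_i$, where $m_{i+1}=rh_{i+1}$ is $\ce$-null again. We iterate this construction starting from $m_k=h_k$. By Remark \ref{rhoc}(1), it follows that $h_k$ factors through $u_k$. Thus $h_kf_k=0$ for every $k$.

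By Lemma \ref{lkey}, each morphism $E\to Y$ with $E\in\ce$ has the form $ux=u\sigma x$. It is zero, since $\sigma$ is $\ce$-null by Remark \ref{rhoc}(2). So $Y\in\ce^\perp$, whereas $F_0\in\perpp(\ce^\perp)$ by Lemma \ref{lort}(1). Hence $\ce$ generates a torsion theory, which is countably smashing because $\ce$ is countably perfect.

If $M\in\perpp(\ce^\perp)$ then $u_0=0$, and therefore $h_0=0$. Thus $M$ is a retract of $A_0$ and belongs to $\ce$.
\end{proof}

\begin{rema}
Criteria that do not involve perfectness are known for Krull--Schmidt categories \cite[Proposition 2.3]{iyayo}, and for classes that are closed under $[1]$ (by the argument of \cite[Proposition 1.4]{neeadj}). The iteration in our proof is modelled on Whitehead's construction of projective modules with a given trace ideal \cite{white}.
\end{rema}

\section{On adjacent torsion theories}\label{sadj}

In \S\ref{sbc} we dualize Theorem \ref{tsets} and apply it to Brown--Comenetz duals. In \S\ref{sdef} we treat definable classes.

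\subsection{The dual statement and Brown--Comenetz duals}\label{sbc}

Recall that a smashing category satisfies {\it Brown representability} if every cohomological functor from it into $\ab$ that converts coproducts into products is representable. A category of this sort has products, and all compactly generated categories are of this sort; see \cite[Theorem 8.3.3 and Proposition 8.4.6]{neebook}.

\begin{coro}\label{cdual}
1. Let $\cu$ have products, and let $\cq$ be a set of its objects. Assume that the class of those $h$ for which $\cu(h,Q)=0$ for all $Q\in\cq$ is closed under countable products. Then $(\perpp\cq,(\perpp\cq)^\perp)$ is a torsion theory.

2. Let $\cu$ satisfy Brown representability, and let $\cp$ be a set of its compact objects. Then both $(\perpp(\cp^\perp),\cp^\perp)$ and $(\cp^\perp,(\cp^\perp)^\perp)$ are torsion theories.
\end{coro}
\begin{proof}
1. Apply Theorem \ref{tsets}(1) to $\cu\opp$.

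2. The first couple is a torsion theory since $\cp$ is perfect (this case is \cite[Theorem 4.3]{aiya}). For $P\in\cp$ let $\hat P$ represent the functor $\ab(\cu(P,-),\q/\z)$. Then $\cu(h,\hat P)=0$ if and only if $\cu(P,h)=0$, and the latter condition is stable under products. So assertion 1 applies to $\cq=\{\hat P:P\in\cp\}$, and $\perpp\cq=\cp^\perp$.
\end{proof}

This use of Brown--Comenetz duals follows \cite{kraucoh} and \cite[Theorem 2.4.2]{bon}; the latter theorem gives part 2 for $t$-structures.

\subsection{Extension-closed definable classes}\label{sdef}

Let $\cu$ be compactly generated, and let $\cu^c$ be a small skeleton of its subcategory of compact objects. A class $\cd\subset\obj\cu$ is {\it definable} if there exists a set $\Sigma$ of $\cu^c$-morphisms such that
$$\cd=\{M:\ \cu(j,M)=0\text{ for all }j\in\Sigma\}.$$
Rotating triangles shows that this agrees with the usual definition by means of coherent functors. Definable classes are clearly closed under products.

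Let $\au$ be the Grothendieck category of additive functors $(\cu^c)\opp\to\ab$. The restricted Yoneda functor $H:\cu\to\au$ is homological and respects products and coproducts. For an injective $I\in\obj\au$, Brown representability gives an object $\hat I$ that represents $\au(H(-),I)$. Evaluating on $\cu^c$ we obtain $H(\hat I)\cong I$; under this identification the isomorphism $\cu(M,\hat I)\cong\au(H(M),I)$ is induced by $H$ (cf. \cite[\S1]{krause}).

\begin{theo}\label{tdef}
Let $\cd$ be an extension-closed definable class. Then $\cd=\perpp\{E\}$ for an object $E$ such that $\{E\}$ is perfect in $\cu\opp$. Consequently, $(\cd,\cd^\perp)$ is a torsion theory.
\end{theo}
\begin{proof}
Let $J$ be the ideal of all $\cu^c$-morphisms $j$ such that $\cu(j,M)=0$ for all $M\in\cd$. Since $J\supset\Sigma$, it defines the same class $\cd$. As in Krause's work on smashing localizations \cite{krause,krauq}, the main point is that $J$ is idempotent.

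\smallskip
{\it Step 1. For each $B\in\obj\cu^c$ there exists $w_B:B\to D_B$ with $D_B\in\cd$ such that the kernel of $H(w_B)$ is $J(-,B)$.}

For each $\cu^c$-morphism $A\to B$ outside $J$, choose a morphism from $B$ into an element of $\cd$ that does not kill it. Let $w_B$ be the resulting morphism into the product.

\smallskip
{\it Step 2. For each $F\in\obj\cu$ there exists $v:F\to D'$ with $D'\in\cd$ such that every $x:A\to F$ with $A\in\obj\cu^c$ and $vx=0$ has the form $x'j'$ with $j'\in J$.}

Let $\cf$ be the class of those $N\in\obj\au$ such that $N(i)$ is injective whenever $i$ is a fibre morphism (in $\cu^c$) of an element of $J$. Long exact sequences show that $H(M)\in\cf$ if and only if $M\in\cd$. Clearly, $\cf$ is closed under subobjects and filtered colimits.

It is also closed under essential extensions $N\subset I$. Indeed, let $i$ be the fibre morphism of $j:A\to B$, $j\in J$, and suppose that $I(i)$ kills a non-zero $y\in I(A)$. There exists $g:A_1\to A$ such that $I(g)(y)$ is a non-zero element of $N(A_1)$. Let $i_1$ be the fibre morphism of $jg\in J$. Then $gi_1$ factors through $i$, so $N(i_1)$ kills this element. This is impossible if $N\in\cf$.

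The category of morphisms $C\to F$ with $C\in\obj\cu^c$ is filtered, and $H(F)$ is the colimit of the corresponding functors $H(C)$. Put
$$N=\varinjlim H(C)/J(-,C).$$
By Step 1, the terms of this colimit belong to $\cf$. Hence so do $N$ and its injective envelope $I$; thus $D'=\hat I$ belongs to $\cd$. Let $v:F\to\hat I$ correspond to $H(F)\to N\subset I$. The kernel of $H(v)$ is the image of $\varinjlim J(-,C)$, as required.

\smallskip
{\it Step 3. Each $j:A\to B$ in $J$ is a composition of two elements of $J$.}

Let $f:F\to B$ be the fibre morphism of $w_B$. Choose $v:F\to D'$ as in Step 2, and let $f'$ be its fibre morphism. The cone of $ff'$ is an extension of $D_B$ by $D'$, so it belongs to $\cd$. Hence $j$ factors through $ff'$. Thus $j=fx$ with $vx=0$, and Step 2 gives $j=(fx')j'$ with $j'\in J$. Since $w_Bfx'=0$, we also have $fx'\in J$.

\smallskip
{\it Step 4. Construction of $E$.}

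Let $\cx$ be the class of those $X\in\obj\au$ that kill $J$; so $M\in\cd$ if and only if $H(M)\in\cx$. This class is closed under subobjects, quotients, products, and coproducts. By Step 3, it is closed under extensions as well.

Let $I$ be the product of the injective envelopes of all those quotients of representable functors that have no non-zero subobjects in $\cx$. If $X\in\cx$ then $\au(X,I)=0$. If $X\notin\cx$ then the quotient of $X$ by its largest subobject in $\cx$ is non-zero and has no non-zero subobjects in $\cx$. It contains a non-zero quotient of a representable functor; hence $\au(X,I)\neq0$.

Put $E=\hat I$; then $\perpp\{E\}=\cd$. As $I$ is injective, $\cu(h,E)=0$ if and only if $\imm H(h)\in\cx$. This condition is stable under products, because $H$ respects them and they are exact in $\au$. It remains to apply Corollary \ref{cdual}(1).
\end{proof}

\section{On the limits of these results}\label{sex}

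In \S\ref{shull} we show that strong extension-closures cannot be replaced by big hulls in Theorem \ref{tsets}. In \S\ref{snott} we construct sets that generate no torsion theories. Complexes are indexed cohomologically.

\subsection{Big hulls do not suffice}\label{shull}

The left class generated by $\cp$ equals the big hull of $\cp$ both for sets of compact objects and for countably perfect sets with $\cp[-1]\subset\cp$; see \cite[Theorems 3.2.1(1) and 2.3.4(1)]{bon}. We show that this fails for perfect sets that are stable under $[1]$.

\begin{pr}\label{phull}
Let $p$ be a prime, and let $\cp$ consist of the objects $\z/p\,[i]$, $i\le0$, of $D(\z)$. Then $\cp$ is perfect in $\cu=D(\z)\opp$ and is stable under the shift functor of $\cu$. The big hull of $\cp$ in $\cu$ is strictly smaller than the left class $\lo$ generated by $\cp$.
\end{pr}
\begin{proof}
We work in $D(\z)$; the shift of $\cu$ corresponds to $[-1]$. The group of morphisms $X\to\z/p\,[i]$ is the $\z/p$-dual of $H^{-i}(X\otimes^L\z/p)$. The latter functor respects products. Hence $\cp$ is perfect in $\cu$, and $\lo$ contains its big hull.

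An element of the big hull is a retract of an object $Y$ that fits into a distinguished triangle $Y\to\prod_{n\ge0}Y_n\to\prod_{n\ge0}Y_n\to Y[1]$. Here $Y_0$ and the fibres of the morphisms $Y_{n+1}\to Y_n$ are products of elements of $\cp$. By induction, $H^{-1}(Y_n)=0$ and $p^{n+1}H^0(Y_n)=0$. Thus $H^0(Y)$ embeds into $\prod H^0(Y_n)$, and $\bigcap_mp^mH^0(Y)=0$. This equality passes to retracts.

Since $\z$ is hereditary, the restriction map
$$\ext^1\Bigl(\prod_{n\ge1}\z/p^n,\z/p\Bigr)\to\ext^1\Bigl(\bigoplus_{n\ge1}\z/p^n,\z/p\Bigr)=\prod_{n\ge1}\ext^1(\z/p^n,\z/p)$$
is surjective. So there exists an extension $0\to\z/p\to G\to\prod\z/p^n\to0$ whose restriction to each factor $\z/p^n$ is $\z/p^{n+1}$. Then $\z/p\subset\bigcap_mp^mG$, and $G$ does not belong to the big hull. Yet $G\in\lo$, since $\lo$ is closed under extensions and $D(\z)$-products.
\end{proof}

\subsection{Sets that generate no torsion theories}\label{snott}

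Both of our examples come from a single construction. Let $\bu$ be the category of modules over a ring, and let $\Phi:\bu\to\bu$ be an exact functor. We define a category $\bu_\Phi$ that has the same objects as $\bu$ by
$$\bu_\Phi(X,X')=\bu(X,X')\oplus\bu(X,\Phi X'),\qquad(f',g')\circ(f,g)=(f'f,\ g'f+\Phi(f')g).$$
This category is additive, and direct sums of modules are coproducts in it. Hence the homotopy category of complexes $K(\bu_\Phi)$ is a smashing triangulated category.

Let $Z$ be a complex over $\bu_\Phi$ with differential $(d,c)$. It gives two complexes of modules. The first one is $UZ=(Z,d)$. The second one, $WZ$, has the terms $Z^n\oplus\Phi Z^n$ and the differential $(x,y)\mapsto(dx,\ cx+\Phi(d)y)$. For a module $P$, the complex $\bu_\Phi(P,Z)$ equals $\bu(P,WZ)$.

There is a natural exact sequence $0\to\Phi UZ\to WZ\to UZ\to0$. Its connecting maps
\begin{equation}\label{econ}
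c_*:H^n(UZ)\to\Phi H^{n+1}(UZ)
\end{equation}
are induced by $c$, and they are natural in $Z\in\obj K(\bu_\Phi)$.

We write $V^{**}$ for the double dual of a vector space $V$, and recall that $\dim V^{**}>\dim V$ if $\dim V$ is infinite.

\begin{pr}\label{psm}
Take $\bu=\ab$ and $\Phi X=X\oplus\Psi X$, where $\Psi X=(\bigoplus_{i\ge0}X\otimes\q)^{**}$. Let $\cp=\{\z[n]:n\in\z\}\subset\obj K(\bu_\Phi)$.

Then $\cp^\perp$ is closed under coproducts, and $\cp$ generates no torsion theory.
\end{pr}
\begin{proof}
A complex $Z$ belongs to $\cp^\perp$ if and only if $WZ$ is acyclic, that is, if all the maps (\ref{econ}) are bijective.

Suppose that this is the case, and let $r_n$ be the dimension of $H^n(UZ)\otimes\q$. If $r_{n+1}=0$ then $r_n=0$, and if $r_{n+1}\neq0$ then $r_n>r_{n+1}$. So a non-zero $r_n$ would give an infinite decreasing sequence of cardinals $r_n>r_{n+1}>\cdots$. Hence all $H^n(UZ)$ are torsion groups.

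Let $c'$ be the first component of $c$. Since $\Psi$ kills torsion groups, we obtain that $Z\in\cp^\perp$ if and only if all $H^n(UZ)$ are torsion groups and all the maps $c'_*:H^n(UZ)\to H^{n+1}(UZ)$ are bijective. These conditions are stable under coproducts.

For an abelian group $G$, let $M(G)$ be the complex that has $G$ in every degree, with $d=0$ and $c=(\id_G,0)$. This construction is functorial in $G$, and $M(\z/m)\in\cp^\perp$ for all $m\ge1$.

Suppose that $M(\z)$ has a decomposition whose third term is $R\in\cp^\perp$. By Remark \ref{rtt}(2), all the projections $M(\z)\to M(\z/m)$ factor through $M(\z)\to R$. Applying $H^0U$ we obtain that all the projections $\z\to\z/m$ factor through a single homomorphism from $\z$ into the torsion group $H^0(UR)$. This is impossible when $m$ exceeds the order of the image of $1$.
\end{proof}

For the second example let $k$ be a field. We take for $\bu$ the category of $k\times k$-modules, that is, of pairs $(X,V)$ of vector spaces, and put
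$$\Phi(X,V)=(0,\ X\oplus X^{**}).$$
Let $P_0=(k,0)$ and $P_1=(0,k)$. Let $\eta=(0,g)\in\bu_\Phi(P_1,P_0)$, where $g:k\to k\oplus k^{**}$ is the inclusion of the first summand. Denote the cone of $\eta$ in $K(\bu_\Phi)$ by $S$.

\begin{pr}\label{ppg}
1. The set $\cq=\{P_0[n],S[n]:n\in\z\}$ is perfect, and $\cq^\perp$ consists of zero objects. Thus $K(\bu_\Phi)$ is perfectly generated.

2. Its subset $\cp=\{S[n]:n\in\z\}$ generates no torsion theory.
\end{pr}
\begin{proof}
For a complex $Z$ we write $UZ=(X,V)$, where $X$ and $V$ are now complexes of vector spaces. The maps (\ref{econ}) amount to natural maps
$$(c_1,c_2):H^{n-1}(V)\to H^n(X)\oplus H^n(X)^{**}.$$
The complex $\bu_\Phi(P_0,Z)$ equals $X$. The terms of $\bu_\Phi(P_1,Z)$ are $V^n\oplus X^n\oplus(X^n)^{**}$, and $\eta$ induces the inclusion of the subcomplex $X$. Denote the quotient complex by $EZ$. Then the group of morphisms $S[-n]\to Z$ is naturally isomorphic to $H^{n-1}(EZ)$, and there is a natural exact sequence
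\begin{equation}\label{eez}
0\to X^{**}\to EZ\to V\to0
\end{equation}
whose connecting maps are the $c_2$. In particular, $Z\in\cp^\perp$ if and only if all $c_2$ are bijective.

\smallskip
1. If $Z\in\cq^\perp$ then $X$ is acyclic; hence so is $V$. The complex $Z$ is a termwise split extension of $(0,V)$ by $(X,0)$. Both of these complexes are contractible, so $Z\cong0$.

Let $h_i:Z_i\to Z'_i$ be $\cq$-null morphisms; put $h=\coprod h_i$ and $Z=\coprod Z_i$. Then $X=\bigoplus X_i$ and $V=\bigoplus V_i$. Thus $h$ induces zero on $H^n(X)$, and therefore also on $H^n(X^{**})=H^n(X)^{**}$.

It remains to check that $h$ kills each $e\in H^n(EZ)$. The image of $e$ in $\bigoplus H^n(V_i)$ is supported on a finite set $T$ of indices. Let $\pi_i$ be the idempotent endomorphism of $Z$ that corresponds to the summand $Z_i$. By (\ref{eez}), the element $e-\sum_{i\in T}\pi_ie$ comes from $H^n(X^{**})$, so $h$ kills it. Each $\pi_ie$ comes from $H^n(EZ_i)$, so $h$ kills it as well.

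\smallskip
2. By an {\it algebra} we mean a vector space $A$ along with a linear map $\alpha:A^{**}\to A$ and an element $a\in A$. These are the algebras for the endofunctor $A\mapsto k\oplus A^{**}$.

A morphism $P_0\to Z$ with $Z\in\cp^\perp$ yields an algebra: we take $A=H^0(X)$ and $\alpha=c_1c_2^{-1}$, and $a$ is the class of the given morphism. This construction is functorial with respect to morphisms under $P_0$. Every algebra arises in this way: place $X=A$ in degree $0$ and $V=A^{**}$ in degree $-1$, and put $c=(\alpha,\id)$.

Suppose that $P_0$ has a decomposition. By Remark \ref{rtt}(2), the algebra that corresponds to $P_0\to RP_0$ admits a morphism into every algebra. The category of algebras has small morphism sets and all small limits, which are computed on the underlying vector spaces. A category of this sort that has a weakly initial object has an initial one \cite[\S V.6, Theorem 1]{maclane}.

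By Lambek's lemma \cite{lambek}, the structure map of an initial algebra for an endofunctor is an isomorphism. So we obtain a vector space $A$ with $k\oplus A^{**}\cong A$. This is impossible, whether $\dim A$ is finite or infinite.
\end{proof}

\begin{rema}
The category in Proposition \ref{ppg} satisfies Brown representability by \cite[Theorem A]{kraucoh}. Nevertheless, there is no Bousfield localization with respect to the localizing subcategory generated by the single object $S$. An earlier example where a Bousfield localization fails to exist for reasons of size, obtained by a different construction, is due to Casacuberta and Neeman \cite{casnee}.
\end{rema}

\end{document}
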